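\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{section}

\begin{document}

\title[Calabi--Yau threefolds of degree 19 and 20 in $\PP^7$]{Arithmetically Gorenstein Calabi--Yau threefolds of degree 19 and 20 in $\PP^7$}
\author{Claude}
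\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct seven families of smooth arithmetically Gorenstein Calabi--Yau threefolds with Picard number one in $\PP^7$, three of degree $19$ and four of degree $20$. They are smoothings of the union of a scroll and a projected Fano threefold. This disproves the classification conjectured by Coughlan, Go{\l}\c{e}biowski, Kapustka and Kapustka.
\end{abstract}

\maketitle

\section{Introduction}

The coordinate ring of a projectively normal Calabi--Yau threefold is Gorenstein, and in small codimension one can hope to classify such threefolds through their rings. There are two questions to answer: which Betti tables occur, and which irreducible families of smooth threefolds belong to each table.

In $\PP^4$ and $\PP^5$ one finds only complete intersections. In $\PP^6$ the structure theorem of Buchsbaum and Eisenbud \cite{BE} applies, and the classification is carried out in \cite{KK}. For codimension four there is the structure theory of Reid \cite{Re}, but it does not provide a parametrization. Coughlan, Go{\l}\c{e}biowski, G.~Kapustka and M.~Kapustka \cite{CGKK} gave a list of eleven families of arithmetically Gorenstein Calabi--Yau threefolds in $\PP^7$, with degrees from $14$ to $20$, and conjectured that it is complete. The list has two families of degree $19$. It has a single family of degree $20$, namely the Gulliksen--Neg{\aa}rd threefolds \cite{GN}, which are defined by the $3\times3$ minors of a $4\times4$ matrix of linear forms and have Picard number two.

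Schenck, Stillman and Yuan \cite{SSY} answered the first question in $\PP^7$: exactly eight Betti tables occur, and all of them appear in the list. The Artinian reductions and their liftings are studied further in \cite{KKRSSY}. To our knowledge the second question has remained open.

In this paper we show that the list is not complete. Instead of prescribing equations, we smooth the union of two threefolds that meet along a K3 surface. This method is due to Kawamata and Namikawa \cite{KN} and was developed by Tyurin \cite{Ty} and Lee \cite{Le}. Our contribution is a choice of components for which the quadrics containing the union can be found by hand. The first component is a scroll in a hyperplane and lies on only one or two independent quadrics, one of them of rank four. The second meets the hyperplane in the K3 surface and a plane. The restriction of the quadric of rank four to this plane is nonzero, and this forces the union to be quadratically normal.

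We obtain simply connected threefolds with $h^{1,1}=1$ and the following invariants:
\[
\begin{array}{c|ccc|cccc}
\text{degree} & 19&19&19&20&20&20&20\\ \hline
h^{1,2} & 36&37&38&28&29&30&31\\
\text{Euler number} & -70&-72&-74&-54&-56&-58&-60
\end{array}
\]
This is Theorem \ref{tMain}. All four families of degree $20$, and at least one of degree $19$, are therefore missing from the list.

Section \ref{sPrelim} collects the results we quote and reduces the problem to a statement about quadrics. In Section \ref{sK3} we find the K3 surfaces by prescribing their Picard lattices. The two components are built in Sections \ref{sScrolls} and \ref{sPlanes}, and their union is smoothed in Section \ref{sMain}. In Section \ref{sDim} we deduce that the Betti table of the Gulliksen--Neg{\aa}rd complex is shared by at least five components of the Hilbert scheme (Corollary \ref{cHilb}). No computer calculations are used.

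Calabi--Yau threefolds with Picard number one and degrees in this range have also been obtained by G.~Kapustka \cite{Ka}, by smoothing contractions of del Pezzo surfaces. Some of our threefolds may be deformation equivalent to his. Our concern is the existence of the Gorenstein embedding. We do not claim that the enlarged list is complete.

\section{Preliminaries}\label{sPrelim}

We work over the complex numbers. A \emph{Calabi--Yau threefold} is a smooth projective threefold $X$ with $\omega_X\cong\sO_X$ and $h^1(\sO_X)=h^2(\sO_X)=0$.

\begin{notation}\quad

\begin{tabular}{ll}
$e(Z)$ & the topological Euler number of $Z$\\
$\PP(\sE)$ & the bundle of one-dimensional quotients of $\sE$\\
$\Sigma\subset\PP^{15}$ & the spinor variety of dimension $10$ and degree $12$
\end{tabular}
\end{notation}

A \emph{root} of a lattice is an element of square $-2$.

\begin{thm}[Nikulin; Morrison]\label{tPeriod}
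Let $\Lambda$ be an even lattice of signature $(1,\rho-1)$ with $\rho\le10$. Let $H\in\Lambda$ have positive square and be orthogonal to no root. Then there is a K3 surface $S$ with $\Pic S\cong\Lambda$ on which $H$ is ample.
\end{thm}

\begin{proof}
The surface exists by \cite[Corollary 2.9]{Mo}. A change of sign and reflections in roots move $H$ into the ample cone.
\end{proof}

\begin{thm}[Saint-Donat]\label{tSD}
Let $D\ne0$ be a nef class on a K3 surface.
\begin{enumerate}
\item If $D^2=0$, then $D$ is $k$ times the class of an elliptic curve, $|D|$ is base point free, and $h^0(D)=k+1$.
\item If $D^2>0$, then $h^0(D)=2+D^2/2$ and the higher cohomology vanishes. The system $|D|$ is base point free unless $D=(1+D^2/2)D_0+\delta$ for an elliptic curve $D_0$ and a $(-2)$-curve $\delta$.
\item If $D$ is ample, $D^2\ge10$, and $D$ has degree at least $3$ on every elliptic curve, then $D$ is very ample.
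\end{enumerate}
\end{thm}

\begin{proof}
See \cite{SD}.
\end{proof}

\begin{thm}[Mukai]\label{tMukai}
Let $A$ be a base point free class with $A^2=12$ on a K3 surface $S$. Assume that $h^0(D_1)h^0(D_2)<8$ whenever $A=D_1+D_2$ with $D_1,D_2\neq0$. Then the projective model $\bar S\subset\PP^7$, in which the curves orthogonal to $A$ are contracted to rational double points, is a linear section $\Sigma\cap\PP^7$.
\end{thm}

\begin{proof}
See \cite{Mu}. For the formulation in which $A$ need not be ample see \cite[Chapter 10]{JK} and \cite{GLT}.
\end{proof}

A smooth threefold section $V=\Sigma\cap\PP^8$ is an anticanonically embedded Fano threefold with $b_2=1$ and $h^{1,2}=7$, see \cite{IP}. In particular $e(V)=-10$.

\begin{thm}[Kawamata and Namikawa]\label{tKN}
Let $Z=Z_1\cup Z_2$ be a projective normal crossing union of two smooth simply connected threefolds along a K3 surface $S$ that is anticanonical in both. Assume that $N_{S/Z_1}\otimes N_{S/Z_2}\cong\sO_S$ and $H^1(\sO_Z)=H^2(\sO_Z)=0$. Then $Z$ is the central fibre of a proper flat family $\sX\to\Delta$ over a disc, with $\sX$ smooth and with smooth fibres $X_t$ for $t\neq0$.
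\end{thm}

\begin{proof}
This is a special case of \cite[Theorem 4.2]{KN}.
\end{proof}

The following properties of such a family are well known, see \cite{Le}.

\begin{prop}\label{pFibre}
After shrinking $\Delta$ the following hold for $t\ne0$.
\begin{enumerate}
\item Every line bundle on $Z$ extends to $\sX$, and $X_t$ is a Calabi--Yau threefold.
\item $b_2(X_t)\le b_2(Z)-1$.
\item $e(X_t)=e(Z_1)+e(Z_2)-48$.
\item If $Z_1$ contains a smooth rational curve that meets $S$ transversally in a single point, then $X_t$ is simply connected.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $\sX$ retracts onto $Z$, and that $H^1(\sO)$ and $H^2(\sO)$ vanish on all fibres and hence on $\sX$. The exponential sequence gives $\Pic\sX=H^2(Z,\ZZ)=\Pic Z$. So an ample bundle extends, and $\omega_{\sX/\Delta}$ is trivial because $\omega_Z$ is. This proves (1).

The monodromy on $H^2(X_t,\QQ)$ is unipotent. It preserves a lattice, an ample class, and the Hodge--Riemann form on the primitive part, which is definite since $h^{2,0}=0$. So it has finite order and is trivial. By the local invariant cycle theorem \cite{Cl} the map $H^2(Z,\QQ)\to H^2(X_t,\QQ)$ is surjective. Its kernel contains the nonzero class of $\sO_{\sX}(Z_2)$. This proves (2).

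The manifold $X_t$ is obtained by removing tubular neighbourhoods of $S$ from $Z_1$ and $Z_2$ and gluing along the boundary circle bundles. This gives (3). It also shows that $\pi_1(X_t)$ is normally generated by a fibre of the circle bundle. Under the assumption of (4) this fibre bounds a disc in the rational curve.
\end{proof}

In the degrees that interest us it is enough to control the quadrics.

\begin{prop}\label{pQuadrics}
Let $H$ be an ample and base point free class on a Calabi--Yau threefold $X$, with $h^0(H)=8$ and $d=H^3\ge17$. If $\Sym^2H^0(H)\to H^0(2H)$ is surjective, then $H$ embeds $X$ as an arithmetically Gorenstein threefold in $\PP^7$.
\end{prop}

\begin{proof}
By Kodaira vanishing and $\omega_X\cong\sO_X$ the ring $R=\bigoplus_{n\ge0}H^0(nH)$ is Gorenstein with $\omega_R\cong R$. Its quotient $\bar R$ by four general elements of degree one is an Artinian Gorenstein ring with Hilbert function $(1,4,d-10,4,1)$. We have $\bar R_2=\bar R_1^2$ by assumption and $\bar R_4=\bar R_2^2$ by duality.

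Suppose that $\bar R_1\bar R_2\ne\bar R_3$. By duality some nonzero $x\in\bar R_1$ satisfies $x\bar R_1\bar R_2=0$, and by duality again $x\bar R_1=0$. Then $d-10=\dim\bar R_1^2\le6$, a contradiction. So $R$ is generated in degree one, and $X=\operatorname{Proj}R\subset\PP^7$ has coordinate ring $R$.
\end{proof}

\section{K3 surfaces}\label{sK3}

From now on we fix one of the seven pairs of integers $(\eps,j)$ with
\[
\eps\in\{0,1\},\qquad 0\le j\le2+\eps .
\]
Let $\Lambda$ be the even lattice with basis $F,G,L,C$ and intersection matrix
\[
\begin{pmatrix}
0&5&2&1\\
5&0&3+3\eps&1\\
2&3+3\eps&2\eps&j\\
1&1&j&-2
\end{pmatrix}.
\]
We put
\[
H=F+G,\qquad A=H+C,\qquad N=3H-L-F-C,
\]
and call $H\cdot D$ the \emph{degree} of a class $D$. These classes have the following numbers.
\[
\begin{array}{c|ccccc}
&H&A&L&C&N\\ \hline
\text{square}&10&12&2\eps&-2&22-16\eps+2j\\
\text{degree}&10&12&5+3\eps&2&18-3\eps
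\end{array}
\]
For $D=uF+vG+xL+yC$ we write $a=F\cdot D$ and $b=G\cdot D$. Then $D$ has degree $a+b$, it is determined by $a,b,x,y$, and
\begin{equation}\label{eCong}
a\equiv2x+y,\qquad b\equiv(3+3\eps)x+y\pmod5 .
\end{equation}
Expanding both sides one finds
\begin{equation}\label{eForm}
ab-\tfrac52D^2=q(x,y):=(6+\eps)x^2+(5+3\eps-5j)xy+6y^2 .
\end{equation}
The middle coefficient of $q$ has absolute value at most $8$, so
\begin{equation}\label{eBound}
q(x,y)\ge6x^2-8|xy|+6y^2\ge\tfrac{10}3\max(x^2,y^2).
\end{equation}
In particular $q$ is positive definite and $\Lambda$ has signature $(1,3)$. We also have
\begin{gather*}
q(0,1)=6,\qquad q(1,0)=6+\eps,\\
q(1,-1)=7-2\eps+5j,\qquad q(1,1)=17+4\eps-5j .
\end{gather*}
Hence $q(x,y)\ge5$ for $(x,y)\ne(0,0)$. Equality holds only for $(\eps,j)=(1,0)$ and $(x,y)=\pm(1,-1)$.

\begin{lem}\label{lLattice}\quad
\begin{enumerate}
\item Every root has $a\ne0$ and $ab\ge0$. In particular no root has degree $0$.
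\item There is no root of degree $1$, except for $L-F-C$ when $(\eps,j)=(1,0)$. This root is orthogonal to $L$.
\item Let $D$ have positive degree. If $D^2\ge0$, $D^2\ge2$ or $D^2\ge4$, then the degree of $D$ is at least $5$, $7$ or $8$ respectively.
\end{enumerate}
\end{lem}

\begin{proof}
The class $uF+vG$ has square $10uv$ and degree $5(u+v)$. It is not a root, and it satisfies (3). For all other classes \eqref{eForm} gives $ab\ge5+\frac52D^2$, and (3) follows from $a+b\ge2\sqrt{ab}$.

For a root we get $ab=q(x,y)-5\ge0$. If $ab=0$, then $(\eps,j)=(1,0)$ and $(x,y)=\pm(1,-1)$, so $a\equiv\pm1\pmod 5$. This proves (1). A root of degree $1$ has $(a,b)=(1,0)$ and therefore $(x,y)=(1,-1)$. This proves (2).
\end{proof}

By Theorem \ref{tPeriod} there is a K3 surface $S$ with $\Pic S=\Lambda$ on which $H$ is ample. We fix such a surface. By Lemma \ref{lLattice} every $(-2)$-curve on $S$ has $a\ge1$ and $b\ge0$.

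\begin{prop}\label{pNef}
The class $H$ is very ample and $C$ is the class of a smooth conic. The classes $F$, $G$, $L$, $A$ and $N$ are base point free, and $L+F$ is ample.
\end{prop}

\begin{proof}
Elliptic curves have degree at least $5$, so $H$ is very ample. The root $C$ is effective of degree $2$. It is not a sum of two lines, since it is primitive and $S$ contains at most one line. So $C$ is a smooth conic.

A class of nonnegative square and positive degree is nef as soon as it is nonnegative on all $(-2)$-curves $\delta$. So $F$ and $G$ are nef, and $A$ is nef because $A\cdot C=0$.

Suppose that $L\cdot\delta<0$. The reflected class $L+(L\cdot\delta)\delta$ has square $2\eps$ and positive degree less than $5+3\eps$. By Lemma \ref{lLattice}(3) this requires that $\eps=1$ and that $\delta$ has degree $1$, which contradicts Lemma \ref{lLattice}(2). So $L$ is nef. Since $F\cdot\delta\ge1$ for all $\delta$, the class $L+F$ is ample.

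We turn to $N$. It has $F\cdot N=12$, $G\cdot N=6-3\eps$, and coefficients $-1$ at $L$ and $C$. Let $a,b,x,y$ be the numbers attached to $\delta$. Polarizing \eqref{eForm} we get
\[
5\,N\cdot\delta=\mu+\lambda,
\]
where
\[
\mu=(6-3\eps)a+12b,\qquad\lambda=(17+5\eps-5j)x+(17+3\eps-5j)y .
\]
Write $q=q(x,y)=ab+5$. Then $\mu\ge12\sqrt{q-5}$. Since $q(1,1)\le21$, the Cauchy--Schwarz inequality gives $|\lambda|\le2\sqrt{21q}$. So $\mu+\lambda\ge0$ if $q\ge12$. If $q<12$, then $|x|,|y|\le1$ by \eqref{eBound}, and there are three cases.
\begin{enumerate}
\item $x,y\ge0$. Then $\lambda\ge0$.
\item $x=-y$. Then $|\lambda|\le2<\mu$.
\item $(x,y)$ is $(0,-1)$, $(-1,0)$ or $(-1,-1)$. Then $|\lambda|\le24$, where in the last case we use $|\lambda|=2q$. By \eqref{eCong} the pair $(a,b)$ is componentwise at least $(4,4)$, $(3,2)$ or $(2,1+2\eps)$ respectively. So $\mu\ge24$.
\end{enumerate}
Hence $N$ is nef.

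By Theorem \ref{tSD} a nef class $D$ with base points has $D^2>0$ and degree greater than $5(1+D^2/2)$. None of $F,G,L,A,N$ has these properties.
\end{proof}

\begin{prop}\label{pBN}
The class $A$ satisfies the assumption of Theorem \ref{tMukai}. The only singularity of $\bar S$ is a node $p$, the image of $C$.
\end{prop}

\begin{proof}
Suppose that $A=D_1+D_2$ with $D_i\ne0$ and $h^0(D_1)h^0(D_2)\ge8$. Since $A$ is base point free and $h^0(A)=8$, both $h^0(D_i)$ are less than $8$, and so both are at least $2$. Moreover one of them is at least $4$, or both are at least $3$.

The moving parts of the $|D_i|$ are nef. By Theorem \ref{tSD} and Lemma \ref{lLattice}(3), a nef class with at least $2$, $3$ or $4$ sections has degree at least $5$, $7$ or $8$ respectively. So $A$ has degree at least $\min(5+8,7+7)=13$, a contradiction.

Every irreducible curve other than $C$ has positive intersection with $A=H+C$. This gives the second statement.
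\end{proof}

\section{Scrolls}\label{sScrolls}

If $\eps=0$, let $B=\PP^1\times\PP^1$ and let $l$ and $f$ be the two rulings. If $\eps=1$, let $B$ be the blowup of $\PP^2$ in a point, let $l$ be the pullback of a line, and let $f$ be the ruling. In both cases
\[
l^2=\eps,\qquad l\cdot f=1,\qquad K_B=-2l-(2-\eps)f,
\]
and $l+f$ is ample with $4+\eps$ sections and no higher cohomology.

\begin{lem}
There is a finite double cover $\pi\colon S\to B$ with $\pi^*l=L$ and $\pi^*f=F$.
\end{lem}

\begin{proof}
The systems $|L|$ and $|F|$ define a morphism $S\to\PP^{1+\eps}\times\PP^1$. It is finite because $L+F$ is ample. If $\eps=1$, then $L-F$ is a root of degree $3$ and hence effective. So $|F|$ is the moving part of a pencil in $|L|$, and the image is the graph of a projection of $\PP^2$ from a point. In both cases the image is $B$, and the degree is $L\cdot F=2$.
\end{proof}

Let $\sE=\pi_*\sO_S(H)$ and let $\rho\colon Y_1=\PP(\sE)\to B$ be the associated $\PP^1$-bundle. The surjection $\pi^*\sE\to\sO_S(H)$ embeds $S$ in $Y_1$. The tautological class restricts to $H$ on $S$, and we denote it by $H$ as well. We put
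\[
U=H^0(Y_1,H)=H^0(B,\sE)=H^0(S,H),\qquad\dim U=7 .
\]

\begin{prop}\label{pScroll}
On $Y_1$ we have $S\sim-K_{Y_1}\sim2H-\rho^*(l+f)$. The class $H$ is ample and base point free, and $h^0(Y_1,2H)=26+\eps$.
\end{prop}

\begin{proof}
The class $K_{Y_1}+S$ has degree zero on the fibres of $\rho$, so it is a pullback from $B$. It is trivial on $S$, and $\pi^*$ is injective. So $S\sim-K_{Y_1}$. Intersecting with $l$ and $f$ we find $\pi_*H=5l+(5-2\eps)f$. Since $\pi_*\sO_S=\sO_B\oplus\omega_B$, we have $c_1(\sE)=\pi_*H+K_B$, and
\[
K_{Y_1}+2H=\rho^*(K_B+c_1(\sE))=\rho^*(l+f).
\]

The bundle $\sE$ is globally generated because $H$ is very ample on $S$. So $H$ is base point free on $Y_1$. An irreducible curve on which $H$ has degree zero is not a fibre of $\rho$. It therefore has negative intersection with $S$ and lies in $S$, which is impossible. So $H$ is ample. Finally, restriction to $S$ gives
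\[
h^0(Y_1,2H)=h^0(B,l+f)+h^0(S,2H)=(4+\eps)+22 .\qedhere
\]
\end{proof}

\begin{prop}\label{pScrollQuadrics}
The kernel $I$ of $\Sym^2U\to H^0(Y_1,2H)$ has dimension $2-\eps$.
\end{prop}

\begin{proof}
Since $\dim\Sym^2U=28$, we have to show that the map is surjective. Let $\sK$ be the kernel of $U\otimes\sO_B\to\sE$. All cohomology of $\sK$ vanishes. The exact sequence
\[
0\to{\textstyle\bigwedge^2}\sK\to U\otimes\sK\to\Sym^2U\otimes\sO_B\to\Sym^2\sE\to0
\]
then identifies the cokernel of our map with $H^2(\bigwedge^2\sK)$. By duality it suffices to show that $\bigwedge^2\sK^*\otimes\omega_B$ has no sections.

Let $T$ be a general member of $|l+(1-\eps)f|$. It is a smooth rational curve with $K_B\cdot T=\eps-4$, and all cohomology of $\sO_B(-T)$ vanishes. With $D=H-\pi^*T$ we obtain
\[
h^1(\sK|_T)=h^2(\sK(-T))=h^1(\sE(-T))=h^1(S,D).
\]
Now $F\cdot D=3$ is positive and $G\cdot D=2\eps-3$ is negative, so neither $D$ nor $-D$ is effective. Since $D^2=2\eps-6$, Riemann--Roch gives $h^1(S,D)=1-\eps$.

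Write $\sK^*|_T=\bigoplus\sO_{\PP^1}(k_i)$. We have shown that $\sum\max(k_i-1,0)=1-\eps$. So the sum of any two of the $k_i$ is at most $3-\eps$, and every summand of $(\bigwedge^2\sK^*\otimes\omega_B)|_T$ has negative degree. The curves $T$ cover an open subset of $B$, and the claim follows.
\end{proof}

\section{A plane}\label{sPlanes}

The second component comes from a Fano threefold that contains $\bar S$.

\begin{lem}
There is a smooth threefold $V=\Sigma\cap\PP^8$ that has $\bar S$ as a hyperplane section.
\end{lem}

\begin{proof}
By Proposition \ref{pBN} we have $\bar S=\Sigma\cap\PP^7$. Choose a general $\PP^8$ containing this $\PP^7$. Then $V$ is smooth outside $\bar S$ by Bertini's theorem. It is smooth along $\bar S\setminus\{p\}$, where $\bar S$ is a smooth Cartier divisor on $V$. The tangent space of $\bar S$ at $p$ has dimension $3$, so $\PP^7$ and the tangent space of $\Sigma$ at $p$ span a hyperplane of $\PP^{15}$. A general $\PP^8$ is not contained in this hyperplane and is therefore transversal to $\Sigma$ at $p$.
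\end{proof}

Let $Y_2$ be the blowup of $V$ in $p$ and let $E\cong\PP^2$ be the exceptional divisor. The strict transform of $\bar S$ is $S$, and it meets $E$ in the conic $C$. We write $A$ for the pullback of the hyperplane class and put $H=A-E$. On $S$ these restrict to the classes with the same names.

\begin{prop}\label{pFano}
On $Y_2$ we have $S\sim-K_{Y_2}\sim H-E$, and $H$ is ample and base point free. For $n=0,1,2$ the bundle $\sO_{Y_2}(nH)$ has no higher cohomology, and it has $1$, $8$ and $31$ sections respectively.
\end{prop}

\begin{proof}
Both $S$ and $-K_{Y_2}$ have class $A-2E$. The system $|H|$ defines the projection from $p$ and has no base points. An irreducible curve on which $H$ has degree zero does not lie in $E$, so $A$ and $E$ have the same positive degree on it. It therefore has negative intersection with $S$ and lies in $S$, which is impossible. So $H$ is ample.

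By Kodaira vanishing and Riemann--Roch the bundles $\sO_V(n)$ have $1$, $9$ and $35$ sections and no higher cohomology. Vanishing to order $n$ at $p$ imposes $0$, $1$ and $4$ independent conditions.
\end{proof}

Put $W=H^0(Y_2,H)$ and let $x_0\in W$ be a section with divisor $S+E$. It spans the kernel of the restriction $W\to U$, so $U=W/\langle x_0\rangle$. Since $x_0$ vanishes on $E$, the elements of $U$ can be restricted to $E$. Under the isomorphism $H^0(E,\sO(1))\cong H^0(C,H)$ this is the restriction from $S$ to $C$. In other words, $E$ maps onto the plane spanned by the conic $C$.

\begin{prop}\label{pPlane}
Some quadric in $I\subset\Sym^2U$ does not vanish on $E$.
\end{prop}

\begin{proof}
The pencils $|F|$ and $|G|$ are base point free and have degree one on $C\cong\PP^1$. So we can choose bases $s_0,s_1$ of $H^0(S,F)$ and $t_0,t_1$ of $H^0(S,G)$ that both restrict to the same coordinates $z_0,z_1$ on $C$. Consider
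\[
Q=(s_0t_0)\cdot(s_1t_1)-(s_0t_1)\cdot(s_1t_0)\in\Sym^2U .
\]
The $s_i$ extend to sections of $\rho^*f$ on $Y_1$. The $t_i$ extend to sections of $H-\rho^*f$, because $H^0(S,G)=H^0(B,\sE(-f))$. So $Q\in I$. The restriction of $Q$ to $E$ is
\[
(z_0^2)\cdot(z_1^2)-(z_0z_1)\cdot(z_0z_1)\in\Sym^2H^0(C,H)=H^0(E,\sO(2)).
\]
This is the equation of the conic, which is not zero.
\end{proof}

\section{Calabi--Yau threefolds with $d=19$ and $d=20$}\label{sMain}

By Propositions \ref{pScroll} and \ref{pFano} the normal bundles of $S$ in $Y_1$ and $Y_2$ have classes $2H-L-F$ and $H-C$. Their sum is $N$.

\begin{construction}\label{cUnion}\quad
\begin{enumerate}
\item Choose a smooth irreducible curve $\Gamma\in|N|$. This is possible because $N$ is base point free and $N^2>0$.
\item Let $\widetilde Y_1$ be the blowup of $Y_1$ along $\Gamma$. The strict transform of $S$ is isomorphic to $S$. It is anticanonical, and its normal bundle has class $C-H$.
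\item Let $Z$ be the normal crossing variety obtained by gluing $\widetilde Y_1$ and $Y_2$ along $S$.
\item Let $H$ be the line bundle on $Z$ obtained by gluing the classes $H$ on the two components.
\end{enumerate}
\end{construction}

\begin{prop}\label{pUnion}
The variety $Z$ satisfies the assumptions of Theorem \ref{tKN}, and $b_2(Z)=2$. The bundles $H$ and $2H$ have no higher cohomology, and
\[
h^0(Z,H)=8,\qquad h^0(Z,2H)=35+\eps .
\]
Furthermore $H$ is base point free and $\Sym^2H^0(Z,H)\to H^0(Z,2H)$ is surjective.
\end{prop}

\begin{proof}
Both components are simply connected, and the two normal bundles of $S$ are dual. For large $k$ the classes $kH+S$ on $\widetilde Y_1$ and $kH-S$ on $Y_2$ are ample. They agree on $S$, so $Z$ is projective.

Consider the exact sequence
\[
0\to\omega_{\widetilde Y_1}(nH)\to\sO_Z(nH)\to\sO_{Y_2}(nH)\to0 .
\]
The first term has the same cohomology as $\omega_{Y_1}(nH)$. For $n=0$ only $H^3$ is nonzero. For $n=1$ all cohomology vanishes, since the degree on the fibres of $\rho$ is $-1$. For $n=2$ we get the cohomology of $l+f$ on $B$. Together with Proposition \ref{pFano} this gives $H^1(\sO_Z)=H^2(\sO_Z)=0$ and the statements on the cohomology of $H$ and $2H$. It also shows that $H^0(Z,H)=W$. Since $W$ maps onto $U$, the bundle $H$ is base point free on both components.

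As $H^1(S,\QQ)=0$, the group $H^2(Z,\QQ)$ is the kernel of
\[
H^2(\widetilde Y_1,\QQ)\oplus H^2(Y_2,\QQ)\to H^2(S,\QQ).
\]
The source has dimension $4+2$. The image is spanned by $H,L,F,C$ and has dimension $4$. So $b_2(Z)=2$.

Finally let $Q\in\Sym^2W$ vanish on $Z$, and let $\bar Q\in\Sym^2U$ be its class modulo $x_0$. Then $\bar Q$ lies in $I$ and vanishes on $E$. By Propositions \ref{pScrollQuadrics} and \ref{pPlane} such quadrics form a space of dimension $1-\eps$. If $\bar Q=0$, then $Q=x_0w$ with $w\in W$, and $w=0$ because $Y_2$ is irreducible. So the image of $\Sym^2W$ in $H^0(Z,2H)$ has dimension at least $36-(1-\eps)=35+\eps$.
\end{proof}

\begin{thm}\label{tMain}
For $\eps\in\{0,1\}$ and $0\le j\le2+\eps$ there is a smooth, simply connected, nondegenerate and arithmetically Gorenstein Calabi--Yau threefold $X\subset\PP^7$ with
\[
\deg X=19+\eps,\qquad h^{1,1}(X)=1,\qquad h^{1,2}(X)=36-8\eps+j .
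\]
Its Picard group is generated by the hyperplane class.
\end{thm}

\begin{proof}
Let $\sX\to\Delta$ be a smoothing of $Z$ as in Theorem \ref{tKN}, and let $X=X_t$ for small $t\ne0$. By Proposition \ref{pFibre} it is a Calabi--Yau threefold with $b_2(X)=1$. It is simply connected, since a fibre of the exceptional divisor of $\widetilde Y_1$ meets $S$ transversally in one point.

Extend $H$ to $\sX$. By Proposition \ref{pUnion} the direct images of $H$ and $2H$ are locally free of ranks $8$ and $35+\eps$ near $t=0$, and they commute with base change. So $H$ is base point free on $X$, and $\Sym^2H^0(X,H)\to H^0(X,2H)$ is surjective. Riemann--Roch on $X$ gives
\[
H^3=\chi(2H)-2\chi(H)=19+\eps .
\]
Since $b_2(X)=1$, the class $H$ is ample. Proposition \ref{pQuadrics} now provides the embedding. The group $\Pic X=H^2(X,\ZZ)$ is free of rank one, and $H$ generates it because $19$ and $20$ are cube-free.

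It remains to compute the Euler number. We have $e(Y_1)=8$ and $e(\Gamma)=-N^2$, so $e(\widetilde Y_1)=8-N^2$. Also $e(Y_2)=e(V)+2=-8$. Therefore
\[
e(X)=-48-N^2=-70+16\eps-2j,
\]
and $h^{1,2}(X)=1-e(X)/2=36-8\eps+j$.
\end{proof}

\begin{cor}
The list of arithmetically Gorenstein Calabi--Yau threefolds in $\PP^7$ given in \cite{CGKK} is incomplete both in degree $19$ and in degree $20$.
\end{cor}

\begin{proof}
The threefolds of Theorem \ref{tMain} have pairwise different Euler numbers. They give three families of degree $19$ and four of degree $20$, whereas the list has two and one.
\end{proof}

\section{Components of the Hilbert scheme}\label{sDim}

\begin{cor}\label{cHilb}
The Hilbert scheme of $\PP^7$ has at least five irreducible components whose general member is a smooth threefold with resolution
\[
0\to\sO(-8)\to16\,\sO(-5)\to30\,\sO(-4)\to16\,\sO(-3)\to\sI_X\to0 .
\]
Four of them have dimensions $91$, $92$, $93$ and $94$. No smooth member of these four is defined by the $3\times3$ minors of a $4\times4$ matrix of linear forms.
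\end{cor}

\begin{proof}
Let $X$ be as in Theorem \ref{tMain} with $\eps=1$. Its coordinate ring is Gorenstein of regularity $4$ with $h$-vector $(1,4,10,4,1)$. The ideal contains no quadrics, so by self-duality the resolution is pure, and the Betti numbers are read off from the Hilbert series. Being smooth and arithmetically Gorenstein with this $h$-vector is an open condition in the Hilbert scheme.

The deformations of $X$ are unobstructed by the Bogomolov--Tian--Todorov theorem. The bundle $H$ and its sections extend to every deformation, because $H^2(\sO_X)=H^1(\sO_X(H))=0$. Since $X$ has no vector fields, the Hilbert scheme is smooth at $X$ of dimension $h^{1,2}(X)+63=91+j$.

Smooth members of one component are diffeomorphic, so these four components are distinct. The smooth Gulliksen--Neg{\aa}rd threefolds form an irreducible family with the same resolution \cite{GN} and with Picard number two \cite{CGKK}. They lie on a fifth component and on none of the other four.
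\end{proof}

\begin{rem}
The parameters of the construction give a check on the Hodge numbers. The surface $S$ depends on $20-4=16$ moduli, and the choice of $\PP^8\supset\PP^7$ adds $7$. The curve $\Gamma$ and the smoothing parameter together add $h^0(N)=13-8\eps+j$. The sum is $36-8\eps+j=h^{1,2}(X)$.
\end{rem}

\end{document}
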